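\documentclass[12pt]{amsart}
\usepackage{amssymb, enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\T}{$(\mathrm{T})$}

\title[A short proof of Mimura's theorem]{A short construction of Mimura's extreme counterexample to the Lubotzky--Weiss conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lubotzky--Weiss conjecture predicted that no infinite compact group has both an amenable group and a Kazhdan group among its finitely generated dense subgroups. Mimura showed that it fails even if the Kazhdan group is required to contain a prescribed countable residually finite group. We give a short proof of his theorem by explicit matrix computations, in a compact group that does not depend on the prescribed group. The one result we quote is property \T{} for elementary groups, and we include a proof of a special case of it that suffices.
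\end{abstract}

\maketitle

\section{Introduction}

A discrete group that is amenable and has Kazhdan's property \T{} is finite; see \cite{BHV} for both notions. Lubotzky and Weiss \cite[Conjecture~5.4]{LW} expected this incompatibility to persist between two dense subgroups of one compact group.

\begin{conjecture}[Lubotzky--Weiss conjecture]\label{conjecture=LW}
An infinite compact group with a finitely generated dense amenable subgroup has no finitely generated dense subgroup with property \T.
\end{conjecture}

Counterexamples were found by Ershov and Jaikin-Zapirain and by Kassabov; see \cite[Subsection~6.3]{EJ}, and \cite{Kassabov} for an earlier example with property $(\tau)$. Mimura \cite[Theorem~1.2]{Mimura} then proved that the Kazhdan subgroup can be made to contain any given countable residually finite group. By a further argument he made the compact group independent of that group \cite[Theorem~1.5]{Mimura}. We prove both statements at once.

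\begin{theorem}[Main Theorem; Mimura]\label{theorem=Main}
Fix a prime $p$ and an integer $n\geq 3$, and let $K$ be the compact group
\[
K=\prod_{m\geq 1}\SL(nm,\Fp).
\]
For every countable residually finite group $H$, there are finitely generated dense subgroups $\Lambda_1,\Lambda_2\leqslant K$ such that
\begin{enumerate}[$(i)$]
\item $\Lambda_1$ is amenable;
\item $\Lambda_2$ has property \T; and
\item $H$ embeds into $\Lambda_2$.
\end{enumerate}
\end{theorem}

As noted in \cite{Mimura}, one obtains a non-exact $\Lambda_2$ by taking for $H$ the group of Osajda \cite{Osajda}. The construction in \cite{Mimura} takes $p$ odd. Here the reader may take $p=2$ and ignore all signs.

The original proof first enlarges $H$, by two applications of Wilson's embedding theorem \cite{Wilson} and an embedding into a residually finite group generated by involutions. It then encodes the finite quotients in symmetric groups, and reaches full matrix algebras through absolutely irreducible modular representations. Limits in the space of marked groups and Goursat's lemma complete the argument.

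We use none of these steps. Instead, we arrange that both subgroups contain the \emph{direct sum} of the factors of $K$. This makes them dense, so the representations of $H$ need no irreducibility, and we may place $H$ in $\lfloor\sqrt m\rfloor\times\lfloor\sqrt m\rfloor$ corners of $m\times m$ matrices. The unused room lets a single sequence of matrices store countably many elements, each with errors in finitely many coordinates. The direct sum absorbs these errors as well.

The individual devices have precedents. The group $\Lambda_1$ is that of Lubotzky and Weiss \cite[Example~4.3]{LW} (see also \cite[Lemma~4.1]{Kassabov}), and isolating a factor by a commutator goes back to B.~H.~Neumann \cite{Neumann}. Elementary groups over finitely generated subrings of $\prod_m\Mat_m(\Fp)$ appear in \cite{Kassabov,KN,EJ}, and subgroups containing the direct sum are the theme of \cite{KN}. Writing a sequence of elements as $xy^kz$ is a known way to embed countable rings into finitely generated ones; see \cite[Section~6]{Bergman}. Lemma~\ref{lemma=xyz} is a finite-dimensional truncation of it, and takes the place of Wilson's theorem. The use of involutions to pass from units of a ring to its elementary group is from \cite[Lemma~2.2]{Mimura}. Our contribution is the way these devices are combined, and we prove everything that we need about them.

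Section~\ref{section=Amenable} constructs $\Lambda_1$, and Section~\ref{section=Proof} constructs $\Lambda_2$. The remarks in Section~\ref{section=Remarks} are not used in the proof.

Rings are associative. For a unital ring $R$, $r\in R$ and $i\neq j$, we write $e_{i,j}^r$ for the identity matrix with $r$ inserted in position $(i,j)$. These matrices generate the \emph{elementary group} $\E(n,R)\leqslant\GL(n,R)$. With $[g,h]=g^{-1}h^{-1}gh$, they satisfy
\[
[e_{i,j}^r,e_{j,k}^s]=e_{i,k}^{rs}\quad(i\neq k),
\qquad
[e_{i,j}^r,e_{k,l}^s]=1\quad(j\neq k,\ i\neq l).\tag{$\#$}
\]
By row reduction, $\SL(N,\Fp)$ is generated by the $e_{i,j}^1$. We put $Q_m=\SL(nm,\Fp)$ and write $K_0=\bigoplus_m Q_m$ for the dense subgroup of $K$ formed by the finitely supported sequences.

\section{An amenable group containing the direct sum}\label{section=Amenable}

\begin{proposition}\label{proposition=Amenable}
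There are $a,c\in K$ such that $\Lambda_1=\langle a,c\rangle$ is amenable and contains $K_0$.
\end{proposition}

\begin{proof}
We call the coordinate of an element of $K$ in $\SL(N,\Fp)$ its value \emph{in degree $N$}. Let $v_0,\ldots,v_{N-1}$ be the standard basis of $\Fp^N$, with indices read modulo $N$. In degree $N$, let $a$ be $e_{0,1}^1$ and let $c$ be the signed cycle
\[
v_0\mapsto v_1\mapsto\cdots\mapsto v_{N-1}\mapsto(-1)^{N-1}v_0.
\]
For $k\in\mathbb{Z}$, the element $a_k=c^kac^{-k}$ is $e_{k,k+1}^{\pm1}$ in degree $N$, and the sign is $+$ if $0\leq k\leq N-2$.

Fix $k\geq1$. In all degrees $N>k$, the elements $a_0,\ldots,a_{k-1}$ are given by the same $(k+1)\times(k+1)$ matrices, extended by the identity. Thus $\langle a_0,\ldots,a_{k-1}\rangle$ embeds into a product of finitely many $Q_m$, and is finite. Conjugating by powers of $c$, we see that the normal subgroup $\langle a_k:k\in\mathbb{Z}\rangle$ of $\Lambda_1$ is locally finite. The quotient is cyclic, so $\Lambda_1$ is amenable.

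Next we show $Q_m\leqslant\Lambda_1$ by induction on $m$. Set $g_1=a_0$ and $g_{k+1}=[g_k,a_k]$. By $(\#)$, $g_k$ is $e_{0,k}^{\pm1}$ in every degree $N>k$. Let $M=nm$. In degree $N\geq M$, the element $[g_{M-2},a_{-2}]$ is
\[
[e_{0,M-2}^{\pm1},e_{N-2,N-1}^{\pm1}]=
\begin{cases}
e_{0,M-1}^{\pm1}&\text{if }N=M,\\
1&\text{if }N>M.
\end{cases}
\]
Its values in lower degrees, if there are any, can be cancelled by the induction hypothesis. Hence $\Lambda_1$ contains the element $e_{0,-1}^{1}$ of the factor $Q_m$. Conjugation by powers of $c$ gives all $e_{i,i-1}^{\pm1}\in Q_m$, and then $(\#)$ gives all $e_{i,j}^1\in Q_m$. These generate $Q_m$.
\end{proof}

\section{The proof of Theorem~\ref{theorem=Main}}\label{section=Proof}

Property \T{} comes from the same source as in \cite{Mimura}; see also Remark~\ref{remark=T}.

\begin{theorem}[Ershov and Jaikin-Zapirain, {\cite[Theorem~1.1]{EJ}}]\label{theorem=EJ}
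For every finitely generated unital ring $R$ and every $n\geq3$, the discrete group $\E(n,R)$ has property \T. In particular, it is finitely generated.
\end{theorem}

We work with the following ring and ideal:
\[
A=\prod_{m\geq1}\Mat_m(\Fp),\qquad I=\bigoplus_{m\geq1}\Mat_m(\Fp).
\]

\begin{lemma}\label{lemma=xyz}
Let $H$ be a countable residually finite group. Then there are $x,y,z\in A$ and $u_0,u_1,\ldots\in A^\times$ such that $H$ embeds into the group $\langle u_0,u_1,\ldots\rangle$ and
\[
u_k^2=1,\qquad u_k\equiv1+xy^kz\pmod I\qquad\text{for all }k\geq0.
\]
\end{lemma}

\begin{proof}
Put $d_m=\lfloor\sqrt m\rfloor$. We regard $S=\prod_m\mathrm{Sym}(d_m)$ as a subgroup of $A^\times$, where $\mathrm{Sym}(d_m)$ permutes the first $d_m$ of the basis vectors $v_0,\ldots,v_{m-1}$ of $\Fp^m$ and fixes the others. The group $H$ embeds into the product of a sequence of finite groups. Since $d_m\to\infty$, Cayley's theorem embeds these finite groups into distinct factors of $S$. So we may assume $H\leqslant S$.

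The cycle $i\mapsto i+1$ on $\mathbb{Z}/l\mathbb{Z}$ is the reflection $i\mapsto-i$ followed by the reflection $i\mapsto1-i$. Applying this to each cycle in each coordinate, we write each element of $H$ as a product of two elements of $S$ whose squares are $1$. Let $u_0,u_1,\ldots$ list all these factors, with repetitions allowed.

Fix $m$, write $d=d_m$, and let $u_{k,m}$ be the $m$-th coordinate of $u_k$. As $d^2\leq m$, we can choose $x_m\in\Mat_m(\Fp)$ with
\[
x_mv_{kd+i}=(u_{k,m}-1)v_i\qquad(0\leq k,i<d).
\]
Let $y_m$ be the shift $v_j\mapsto v_{j+d}$, with indices modulo $m$, and let $z_m$ be the coordinate projection onto the span of $v_0,\ldots,v_{d-1}$. For $k<d$ we have $x_my_m^kz_m=u_{k,m}-1$: the two sides agree on $v_i$ for $i<d$ by construction, and both vanish on the other basis vectors. For each $k$, the condition $k<d_m$ fails for only finitely many $m$. Hence $x=(x_m)$, $y=(y_m)$ and $z=(z_m)$ are as required.
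\end{proof}

\begin{proof}[Proof of Theorem~$\ref{theorem=Main}$]
Take $\Lambda_1=\langle a,c\rangle$ from Proposition~\ref{proposition=Amenable}. It is dense and satisfies $(i)$. Take $x,y,z$ and $(u_k)_k$ from Lemma~\ref{lemma=xyz}. Cutting matrices of size $nm$ into blocks of size $m$, we view $K$ as a subgroup of $\GL(n,A)$. Let $R$ be the unital subring of $A$ generated by $x,y,z$ and the finitely many entries of $a^{\pm1},c^{\pm1}\in\GL(n,A)$, and set
\[
\Lambda_2=\E(n,R).
\]
Every coordinate of an elementary matrix over $A$ has determinant $1$, so $\Lambda_2\leqslant K$. By Theorem~\ref{theorem=EJ}, $\Lambda_2$ is finitely generated and satisfies $(ii)$.

Every element of $\Lambda_1$ has its entries in $R$. For $r\in I$ we have $e_{1,2}^r\in K_0\leqslant\Lambda_1$, and therefore
\[
I\subseteq R.
\]
It follows that $\Lambda_2$ contains the element $e_{i,j}^1$ of $Q_m$ whenever the indices $i$ and $j$ lie in different blocks. The remaining $e_{i,j}^1\in Q_m$ are commutators of these by $(\#)$. Thus $\Lambda_2$ contains $K_0$, and is dense.

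Finally, $I\subseteq R$ and Lemma~\ref{lemma=xyz} show that each $u=u_k$ lies in $R$. Since $u^2=1$, multiplying out in the upper left $2\times2$ corner gives
\[
\bigl(e_{1,2}^ue_{2,1}^{-u}e_{1,2}^u\bigr)\bigl(e_{1,2}^{-1}e_{2,1}^{1}e_{1,2}^{-1}\bigr)
=\begin{pmatrix}0&u\\-u&0\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix}
=\begin{pmatrix}u&0\\0&u\end{pmatrix}.
\]
So the injective homomorphism $A^\times\to\GL(n,A)$, $g\mapsto\mathrm{diag}(g,g,1,\ldots,1)$, maps every $u_k$, and hence $H$, into $\Lambda_2$. This proves $(iii)$.
\end{proof}

\section{Remarks}\label{section=Remarks}

\begin{remark}\label{remark=Supplements}
The statement of \cite[Theorem~1.2]{Mimura} points to two supplementary remarks, and both carry over. First, our $\Lambda_1$ maps onto $\mathbb{Z}$ with locally finite kernel: the cyclic quotient in Section~\ref{section=Amenable} is infinite, because $\Lambda_1$ is infinite and finitely generated. Secondly, the stronger fixed point properties mentioned there are inherited from an elementary group over a finitely generated $\Fp$-algebra, for suitable $n$ and $p$. Our $\Lambda_2$ is itself such a group.
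\end{remark}

\begin{remark}\label{remark=Generators}
In \cite[Theorem~1.5]{Mimura} the Kazhdan group has $13$ generators. Here $7$ suffice. Define $s,t\in A$ on $\Fp^m$ by $sv_i=v_{i+1}$ and $tv_i=v_{i-1}$, where now $v_{-1}=v_m=0$. Then $1-st$ and $1-ts$ are the coordinate projections onto $\Fp v_0$ and $\Fp v_{m-1}$. Hence $(1-ts)s^{l-1}(1-st)$ vanishes outside the coordinate $m=l$, where it is the matrix unit sending $v_0$ to $v_{l-1}$. Multiplying on both sides by powers of $t$ yields all matrix units in that coordinate. Our proof needs only that the finitely generated ring $R$ contain $I$ and $x,y,z$, so we may take $R$ to be generated by $W=\{1,s,t,x,y,z\}$.

The six matrices $e_{1,2}^r$, $r\in W$, and the signed cycle in $\SL(n,\Fp)$ then generate $\E(n,R)$. Indeed, conjugation and $(\#)$ produce all $e_{i,j}^r$ with $r\in W$, and by $(\#)$ the elements $r$ for which all $e_{i,j}^r$ are produced form a subring. We do not revisit the $2$-generated variants in \cite[Section~5]{Mimura}, which concern other compact groups.
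\end{remark}

\begin{remark}\label{remark=T}
A single pair $(n,p)$ is enough for \cite[Theorem~1.2]{Mimura}. For $n=3$ and $p\geq5$, property \T{} for $\Lambda_2$ has a short direct proof, which we recall so that this theorem is proved from scratch. The method is that of \cite{DJ} and \cite{EJ}, written as an operator inequality as in \cite{Ozawa}.

Let $V\subseteq R$ be a finite additive subgroup that contains $1$ and generates the ring $R$. By $(\#)$, the finite groups $X_i=\{e_{i,i+1}^r:r\in V\}$, $i\in\mathbb{Z}/3\mathbb{Z}$, generate $\E(3,R)$. Any two of them, $X$ and $Y$, generate a finite $p$-group in which commutators are central. In a unitary representation, let $P_X$ denote the average over $X$, which is an orthogonal projection. Put $\varepsilon=p^{-1/2}<1/2$ and $D=2-P_X-P_Y$. We claim that
\[
D^2\geq(1-\varepsilon)D.\tag{$*$}
\]

It suffices to check this in an irreducible representation of $\langle X,Y\rangle$, where commutators act as scalars. Let $Y_0\leqslant Y$ consist of the elements whose action commutes with that of $X$. If $Y_0=Y$, the spectrum of $D$ lies in $\{0,1,2\}$, and $(*)$ holds. Otherwise $[Y:Y_0]\geq p$. For $\eta\in Y\setminus Y_0$, there are $\xi\in X$ and a scalar $\lambda\neq1$ with $\xi\eta=\lambda\eta\xi$ as operators, which forces $P_X\eta P_X=0$. Averaging over $Y$ gives $\|P_YP_X\|^2=\|P_XP_YP_X\|\leq1/p$. Hence $\|P_X+P_Y\|\leq1+\|P_YP_X\|\leq1+\varepsilon$. So $D\geq1-\varepsilon$, and $(*)$ holds again.

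Now take any unitary representation of $\E(3,R)$, and consider the positive operator $\Delta=\sum_i(1-P_{X_i})$. Summing $(*)$ over the three pairs gives $\Delta^2+\Delta\geq2(1-\varepsilon)\Delta$, that is, $\Delta^2\geq(1-2\varepsilon)\Delta$. If there is no non-zero invariant vector, then $\ker\Delta=0$, and so $\Delta\geq1-2\varepsilon>0$. This excludes almost invariant vectors.
\end{remark}

\end{document}
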